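\documentclass[a4paper,11pt]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsthm, amssymb, amsmath, mathrsfs, esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cu}{\square}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\mmd}{\mathcal{M}_\delta}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
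\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of smoothness of the diffusion coefficients]{A short proof of the smoothness of the diffusion coefficients for particle systems in continuous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For uniformly elliptic particle systems in continuous space with finite-range interactions, Giunti, Gu, Mourrat and Nitzschner proved that the bulk diffusion matrix depends smoothly on the density, and expressed its derivatives through correctors. We give a short proof of this theorem, with explicit constants. A derivative of any order is bounded by a single energy estimate, applied to a triangular system with values in a Hilbert space.

\bigskip

\noindent \textsc{MSC 2010:} 82C22, 35B27, 60K35.

\medskip

\noindent \textsc{Keywords:} interacting particle system, bulk diffusion matrix, energy estimate.
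\end{abstract}

\maketitle

\section{Introduction}

We consider a cloud of Brownian particles in $\Rd$ in which the diffusivity of each particle is a function of the positions of its neighbors. Homogeneous Poisson point processes are reversible for this dynamics, and no gradient condition is imposed. The collective motion at large scales is described by the \emph{bulk diffusion matrix} $\ab(\rho)$, where $\rho$ is the density. The regularity of such a matrix in $\rho$ matters for the derivation of hydrodynamic limits, see for instance \cite{FUY}.

Giunti, Gu, Mourrat and Nitzschner \cite[Theorem~2.3]{GGMN} proved that $\ab$ is infinitely differentiable. They also identified the derivatives of $\ab^{-1}$ as limits of finite-volume expressions, and bounded them uniformly in $\rho$. Our aim is to give a short proof of all these statements.

For lattice models, results of this kind were obtained by duality methods, see \cite{LOV,Ber}. The argument of \cite{GGMN} is closer to the perturbation theory of elliptic equations with random coefficients of Anantharaman and Le~Bris \cite{AL} and Duerinckx and Gloria \cite{DG1}. One expands a finite-volume approximation of the diffusion matrix in terms of iterated differences of the corrector under the addition of particles. These differences are integrated over some of the added particles, then squared, then integrated over the others. This produces a two-parameter hierarchy of estimates, called $\ell^1$--$\ell^2$ estimates in \cite{DG1,DG2}, which is closed by Leibniz formulas over families of subsets and a double induction. The same hierarchy is at the core of the note \cite{DG2}, which proves Gevrey regularity of order $2$ for elliptic equations with Poisson inclusions, and of the work \cite{GZ} on percolation.

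We replace the hierarchy by one observation about first-order differences. Let $D_x u$ be the change in a function $u$ when a particle is added at $x$, and set
\[
Tu := \Big(u,\ \ep\, (D_x u)_x,\ \ep^2 \int D_x u \, \d x\Big).
\]
The last component corresponds to differentiation in $\rho$. The energy estimate for the corrector uses two facts only: its gradient is orthogonal to its flux, and the two are related by a coercive coefficient. Both facts survive the application of $T$. The new coefficient is a triangular $3$-by-$3$ matrix of operators, which is still local, and is coercive if $\ep$ is small. We can therefore apply $T$ as many times as we wish, and use the energy estimate once, at the end. No chaos expansion or higher-order Leibniz formula is needed.

Several ingredients come from earlier work. From \cite[Lemma~3.1 and Proposition~3.3]{GGMN} we take the ideas that the Neumann corrector does not depend on the density, and that its equation can be tested against functions of only some of the particles. We reprove what we need in Section~\ref{s.setting}. That $D_x u$ and its integral should be estimated together is the insight behind the estimates of \cite{DG1}. Encoding a product rule in a triangular matrix is an old device, and our matrix has the shape of the one used by Belavkin \cite{Bel} for It\^o's formula. We measure ellipticity by the distance to a multiple of the identity, as in \cite{Mey}. Our contribution is to turn the differentiated problem into a problem of the same type as the original one.

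\section{Statement of the main result}
\label{s.statement}

For a Borel set $W \subseteq \Rd$, let $\mmd(W)$ be the space of \emph{configurations} in $W$, that is, of locally finite sums of Dirac masses on $\Rd$ carried by $W$. It is equipped with the $\sigma$-algebra generated by the counting maps, and $\mu|_W$ is the restriction of $\mu$ to $W$. Under the expectation $\E_\rho$, the configuration $\mu$ is a Poisson point process on $\Rd$ of intensity $\rho > 0$. We write $B_{1/2}$ for the ball of radius $1/2$ around the origin, $\cu_m := (-3^m/2,3^m/2)^d$, and $\fint$ for a normalized integral.

The model is specified by a measurable map $\a_\circ$ from $\mmd(\Rd)$ to the symmetric $d$-by-$d$ matrices. We assume that, for some $\Lambda \in [1,\infty)$ and every $\mu$,
\begin{equation}
\label{e.assumptions}
\id \le \a_\circ(\mu) \le \Lambda \, \id \qquad \text{and} \qquad \a_\circ(\mu) = \a_\circ(\mu|_{B_{1/2}}).
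\end{equation}
The diffusivity of a particle at $z$ is $\a(\mu,z) := \a_\circ(\mu(z + \cdot))$.

Let $U$ be an open cube. The \emph{sections} of a function $v$ on $\mmd(\Rd)$ are the symmetric functions on $U^N$ given, for $N \ge 0$ and $\eta \in \mmd(U^c)$, by
\[
v_{N,\eta}(x_1,\dots,x_N) := v(\eta + \delta_{x_1} + \dots + \delta_{x_N}).
\]
For $\mu = \eta + \delta_{x_1} + \dots + \delta_{x_N}$, we set $\nabla v(\mu,x_i) := \nabla_{x_i} v_{N,\eta}(x_1,\dots,x_N)$. Let $\cC^\infty(U)$ be the space of measurable functions with smooth sections. The space $\cH^1(U)$ is the completion, for the norm
\begin{equation}
\label{e.norm}
\E_\rho \Big[ v^2 + \int_U |\nabla v|^2 \, \d \mu \Big]^{1/2},
\end{equation}
of the set of $v \in \cC^\infty(U)$ for which this norm is finite. Following \cite{GGM,GGMN}, we define a symmetric matrix $\ab_*(U,\rho)$ by requiring that, for every $q \in \Rd$,
\begin{equation}
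\label{e.var}
\frac12 \, q \cdot \ab_*^{-1}(U,\rho) q = \sup_{v \in \cH^1(U)} \E_\rho \bigg[ \frac{1}{\rho |U|} \int_U \Big( -\frac12 \nabla v \cdot \a \nabla v + q \cdot \nabla v \Big) \, \d \mu \bigg].
\end{equation}
The matrices $\ab_*(\cu_m,\rho)$ lie between $\id$ and $\Lambda\, \id$ and are nondecreasing in $m$, see \cite[Section~4]{GGM}. The bulk diffusion matrix is
\begin{equation}
\label{e.def.ab}
\ab(\rho) := \lim_{m \to \infty} \ab_*(\cu_m,\rho).
\end{equation}
We use nothing about $\ab$ beyond this definition. From now on we fix $q \in \Rd$, and write
\[
f_m(\rho) := q \cdot \ab_*^{-1}(\cu_m,\rho) q, \qquad f(\rho) := q \cdot \ab^{-1}(\rho) q.
\]

Let $\psi_m$ be a maximizer in \eqref{e.var} for $U = \cu_m$. Its gradient is unique, by strict concavity. For a function $u(\mu,z)$ and $x \in \Rd$, we set
\[
u^x(\mu,z) := u(\mu + \delta_x,z), \qquad D_x u := u^x - u, \qquad D_{x_1,\dots,x_k} := D_{x_1} \cdots D_{x_k}.
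\]
For $k \ge 1$, we define
\begin{multline}
\label{e.def.ckm}
c_{k,m}(\rho) := \int_{(\Rd)^k} \E_\rho \bigg[ \frac{1}{\rho |\cu_m|} \int_{\cu_m} \nabla \psi_m \cdot \Big( \a \, D_{x_1,\dots,x_k} \nabla \psi_m \\
- D_{x_1,\dots,x_k} (\a \nabla \psi_m) \Big) \, \d \mu \bigg] \, \d x_1 \cdots \d x_k.
\end{multline}
The expression in large parentheses is the one denoted by $D_{[\![1,k]\!]}((\a - \a^\#) \nabla \psi_m^\#)$ in \cite{GGMN}. The choice of a version of $\nabla \psi_m$ is irrelevant, since adding uniform points of a bounded set to $\mu$ gives a law that is absolutely continuous with respect to that of $\mu$.

\begin{theorem}[Smoothness]
\label{t.main}
For every $k \ge 1$ and $\rho > 0$, the limit $c_k(\rho) := \lim_{m \to \infty} c_{k,m}(\rho)$ exists, and
\begin{equation}
\label{e.main}
|c_k(\rho)| \le C_k |q|^2, \qquad \text{where } C_k := 2 \, (4 \Lambda k)^{2k}.
\end{equation}
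The function $f$ is infinitely differentiable on $(0,\infty)$, and $f^{(k)} = c_k$. The convergence of $c_{k,m}$ to $c_k$ is uniform on bounded subsets of $(0,\infty)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.3]{GGMN} and, by Taylor's formula, the $C^{1,1}$ estimate of \cite[Theorem~2.1]{GGMN}. The smoothness of $\ab$ follows by polarization and inversion. The value of $C_k$ gives Gevrey regularity of order $2$. As reported in \cite{DG2}, the authors of \cite{GGMN} had observed that this order could also be reached by tracking their constants.
\end{remark}

In Section~\ref{s.setting}, we describe the maximizer and restate its equation as an orthogonality relation. In Section~\ref{s.diff}, we deduce Theorem~\ref{t.main} from this relation.

\section{Setting and orthogonality relation}
\label{s.setting}

Until Subsection~\ref{ss.main}, we fix $m$ and write $U := \cu_m$ and $V := \cu_{m+1}$. For $z \in U$, the matrix $\a(\mu,z)$ depends on $\mu$ only through $\mu|_V$.

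\subsection{Elementary properties of the maximizer}

For $N \ge 1$ and $\eta \in \mmd(U^c)$, we view $\a_i := \a(\eta + \delta_{x_1} + \dots + \delta_{x_N}, x_i)$ as a function on $U^N$. By the Lax--Milgram theorem, there is a unique $\psi_{N,\eta} \in H^1(U^N)$ of mean zero such that
\begin{equation}
\label{e.neumann}
\sum_{i=1}^N \fint_{U^N} \nabla_{x_i} \phi \cdot ( \a_i \nabla_{x_i} \psi_{N,\eta} - q ) = 0 \qquad \text{for every } \phi \in H^1(U^N).
\end{equation}
The test function $\phi$ need not be symmetric. By uniqueness, $\psi_{N,\eta}$ is symmetric, and depends on $\eta$ only through $\eta|_V$. Choosing $\phi = \psi_{N,\eta}$ and using \eqref{e.assumptions} and the Cauchy--Schwarz inequality, we get
\begin{equation}
\label{e.energy}
\fint_{U^N} |\nabla_{x_1} \psi_{N,\eta}|^2 = \frac1N \sum_{i=1}^N \fint_{U^N} |\nabla_{x_i} \psi_{N,\eta}|^2 \le |q|^2.
\end{equation}
Let $\psi$ be the function with sections $\psi_{N,\eta}$, where $\psi_{0,\eta} := 0$. Its definition does not involve $\rho$. The next lemma allows us to take $\psi_m = \psi$.

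\begin{lemma}
\label{l.maximizer}
The functions $\psi$ and $\nabla \psi$ have measurable versions. For every $\rho > 0$, the function $\psi$ belongs to $\cH^1(U)$ and is a maximizer in \eqref{e.var}, and
\begin{equation}
\label{e.fm}
f_m(\rho) = \E_\rho \bigg[ \frac{1}{\rho |U|} \int_U q \cdot \nabla \psi \, \d \mu \bigg].
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi^{(\ell)}_{N,\eta}$ be the Galerkin solution of \eqref{e.neumann} among the mean-zero polynomials of degree at most $\ell$. It is symmetric and satisfies \eqref{e.energy}. It is measurable in $\eta$, as the solution of a finite linear system with measurable coefficients. Since polynomials are dense in $H^1(U^N)$, it converges to $\psi_{N,\eta}$ in this space as $\ell \to \infty$. Hence $\eta \mapsto \psi_{N,\eta} \in H^1(U^N)$ is measurable, which gives the first assertion.

The Poincar\'e constant of the cube $U^N$ does not depend on $N$, so \eqref{e.energy} also yields $\fint_{U^N} |\psi^{(\ell)}_{N,\eta}|^2 \le C(U) N |q|^2$. Given $\mu(U) = N$ and $\mu|_{U^c} = \eta$, the particles in $U$ are independent and uniform. Since $\E_\rho[\mu(U)] < \infty$, dominated convergence shows that the functions $\psi^{(\ell)} \in \cC^\infty(U)$ with these polynomial sections converge to $\psi$ in the norm \eqref{e.norm}. Thus $\psi \in \cH^1(U)$.

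Under the same conditioning, the functional in \eqref{e.var} becomes a concave functional of $v_{N,\eta}$ whose Euler--Lagrange equation is \eqref{e.neumann}. So $\psi$ is a maximizer, and \eqref{e.neumann} with $\phi = \psi_{N,\eta}$ gives \eqref{e.fm}.
\end{proof}

\subsection{Fields and coupling of configurations}

We work with fixed numbers of particles. Let $Z$ be a uniform point of $U$. For $n \ge 0$, let each of $\xi_n$, $\xi_n'$, $\xi_n''$ be the sum of the Dirac masses at $n$ uniform points of $V$. All these points are independent, and $\E$ denotes the expectation over them.

Let $H$ be a separable real Hilbert space, with inner product denoted by a dot. A \emph{field} with values in $H$ is a measurable map $u : \mmd(V) \times U \to H$ such that
\[
\|u\|_n^2 := \E \big[ |u(\xi_n,Z)|^2 \big] < \infty \qquad \text{for every } n \ge 0.
\]
Two fields are identified if they agree almost surely at $(\xi_n,Z)$ for every $n$. For fields $u,v$ with values in $H$ and integers $n,r,s \ge 0$, we set
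\[
[u,v]_{n,r,s} := \E \big[ u(\xi_n + \xi'_r,Z) \cdot v(\xi_n + \xi''_s,Z) \big], \qquad \la u,v \ra_n := [u,v]_{n,0,0}.
\]
Here $n$ particles are seen by both fields, $r$ by $u$ alone, and $s$ by $v$ alone. We write
\[
u \perp v \quad \text{if} \quad [u,v]_{n,r,s} = 0 \ \text{ for all } n,r,s \ge 0.
\]
The coefficient, the gradient and the flux seen by a particle at $z$ are
\[
\b(\mu,z) := \a(\mu + \delta_z,z), \qquad g(\mu,z) := \nabla \psi(\mu + \delta_z,z), \qquad j := \b g - q.
\]

\begin{lemma}
\label{l.orth}
We have $\|g\|_n \le |q|$ for every $n \ge 0$, and $g \perp j$.
\end{lemma}

\begin{proof}
We condition on which points of $\xi_n$ fall in $U$, and on the positions of the others. The points in $U$, together with $Z$, are then independent and uniform in $U$, and the first assertion follows from \eqref{e.energy}.

To compute $[g,j]_{n,r,s}$, we condition in this way on both $\xi_n$ and $\xi''_s$, and also on all the points of $\xi'_r$. The remaining variables are independent and uniform in $U$. They are $x_1 := Z$, the points $x_2,\dots,x_p$ of $\xi_n$ in $U$, and the points $x_{p+1},\dots,x_N$ of $\xi_s''$ in $U$. We apply \eqref{e.neumann} with $\eta := (\xi_n + \xi''_s)|_{U^c}$ and
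\[
\phi(x_1,\dots,x_N) := \psi \big( \xi_n|_{U^c} + \xi'_r + \delta_{x_1} + \dots + \delta_{x_p} \big).
\]
This function is obtained from a section of $\psi$ by freezing the points of $\xi_r'$ in $U$, so it belongs to $H^1(U^N)$ almost surely, by Fubini's theorem. In \eqref{e.neumann}, the terms with $i > p$ vanish. The terms with $i \le p$ are all equal, by symmetry in $x_1,\dots,x_p$. Hence the term $i = 1$ is zero. This term is the conditional expectation of $g(\xi_n + \xi'_r,Z) \cdot j(\xi_n + \xi''_s,Z)$.
\end{proof}

\section{Differentiability at all orders}
\label{s.diff}

\subsection{Main strategy}

For a field $u$ with values in $H$, we define
\[
Du := (D_x u)_{x \in V}, \qquad Lu := \int_V D_x u \, \d x.
\]
Adding an independent uniform point of $V$ to $\xi_n$ gives a configuration with the law of $\xi_{n+1}$. Therefore $Du$ and $Lu$ are well-defined fields, with values in $L^2(V;H)$ and $H$ respectively. The measure on $V$ is the Lebesgue measure, without normalization. We will see that $L$ implements differentiation in $\rho$, so that the first proposition below follows from the second.

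\begin{proposition}[Smoothness in finite volume]
\label{p.finite}
The function $f_m$ is infinitely differentiable on $(0,\infty)$. For every $k \ge 1$, we have $f_m^{(k)} = c_{k,m}$ and $|c_{k,m}| \le C_k |q|^2$.
\end{proposition}

\begin{proposition}[Key estimate]
\label{p.key}
For every $k \ge 1$ and $n \ge 0$, we have $\|L^k g\|_n \le C_k |q|$.
\end{proposition}

Given $\ep > 0$, we associate with a field $u$ with values in $H$ the field
\[
Tu := (u, \ \ep Du, \ \ep^2 Lu), \qquad \text{with values in } \widehat H := H \oplus L^2(V;H) \oplus H.
\]
Since $\widehat H$ is again a separable Hilbert space, this operation can be iterated. Proposition~\ref{p.key} rests on two properties of $T$.

\begin{lemma}[Orthogonality is preserved]
\label{l.T.orth}
If $u \perp v$, then $Lu \perp v$, $u \perp Lv$, and $Tu \perp Tv$.
\end{lemma}

A \emph{local coefficient} on $H$ is a map $A$ from $\mmd(V) \times U$ to the bounded operators on $H$ such that $Ah$ is measurable for each $h \in H$, the operator $A(\mu,z)$ depends on $\mu$ only through $\mu|_{z + B_{1/2}}$, and
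\[
\kappa(A) := \sup_{\mu,z} \| A(\mu,z) - \Lambda \, \id \| < \infty.
\]
These operators need not be symmetric. They satisfy
\begin{equation}
\label{e.coercive}
h \cdot A h \ge (\Lambda - \kappa(A)) |h|^2 \qquad \text{for every } h \in H.
\end{equation}
By \eqref{e.assumptions}, the map $\b$ is a local coefficient on $\Rd$ with $\kappa(\b) \le \Lambda - 1$.

\begin{lemma}[Product rule]
\label{l.T.prod}
For every local coefficient $A$ on $H$, there is a local coefficient $\widehat A$ on $\widehat H$ such that $\kappa(\widehat A) \le e^{2\ep} \kappa(A)$ and $T(Au) = \widehat A \, Tu$ for every field $u$ with values in $H$.
\end{lemma}

\subsection{First-order differences}

We prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{l.T.orth}]
An integral over $x \in V$ is $|V|$ times an expectation over one more uniform point. This point is seen by $u$, by $v$, by both or by neither, so that
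\begin{align}
\label{e.L}
[Lu,v]_{n,r,s} & = |V| \big( [u,v]_{n,r+1,s} - [u,v]_{n,r,s} \big), \\
\notag
[u,Lv]_{n,r,s} & = |V| \big( [u,v]_{n,r,s+1} - [u,v]_{n,r,s} \big), \\
\notag
[Du,Dv]_{n,r,s} & = |V| \big( [u,v]_{n+1,r,s} - [u,v]_{n,r+1,s} - [u,v]_{n,r,s+1} + [u,v]_{n,r,s} \big).
\end{align}
Thus $u \perp v$ implies $Lu \perp v$, $u \perp Lv$ and $Du \perp Dv$. Applying the first two implications in turn gives $Lu \perp Lv$. Summing over the three components, we obtain $Tu \perp Tv$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.T.prod}]
We have $D_x(Au) = (D_x A) u + A^x D_x u$. Writing $A^x = A + D_x A$ and integrating in $x$, we get
\[
L(Au) = \int_V (D_x A) u \, \d x + \int_V (D_x A) D_x u \, \d x + A \, Lu.
\]
These two identities say that $T(Au) = \widehat A \, Tu$ for the lower triangular operator $\widehat A := A_0 + \ep A_1 + \ep^2 A_2$, where, for $h = (h_0,h_1,h_2) \in \widehat H$,
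\begin{align*}
A_0 h & := \big( A h_0, \ (A^x h_1(x))_{x \in V}, \ A h_2 \big), \\
A_1 h & := \Big( 0, \ ((D_x A) h_0)_{x \in V}, \ \int_V (D_x A) h_1(x) \, \d x \Big), \\
A_2 h & := \Big( 0, \ 0, \ \int_V (D_x A) h_0 \, \d x \Big).
\end{align*}
The map $\widehat A$ inherits measurability and locality from $A$.

Write $\kappa := \kappa(A)$. Since $A_0$ is diagonal, we have $\|A_0 - \Lambda \, \id\| \le \kappa$. The operator $D_x A(\mu,z)$ has norm at most $2\kappa$. It vanishes unless $x$ belongs to $z + B_{1/2}$, a set of volume at most $1$. By the Cauchy--Schwarz inequality,
\[
|A_1 h|^2 \le 4 \kappa^2 \big( |h_0|^2 + |h_1|^2 \big) \qquad \text{and} \qquad |A_2 h| \le 2 \kappa |h_0|.
\]
Hence $\kappa(\widehat A) \le (1 + 2\ep + 2\ep^2) \kappa \le e^{2\ep} \kappa$.
\end{proof}

\subsection{Key estimate}

\begin{proof}[Proof of Proposition~\ref{p.key}]
We choose $\ep := 1/(4 \Lambda k)$, and set $G := T^k g$ and $Q := T^k q$. Since $D$ and $L$ vanish on constant fields, $Q = (q,0,\dots,0)$ is a constant of norm $|q|$. Applying Lemma~\ref{l.T.prod} $k$ times, we find a local coefficient $A$ such that $T^k j = AG - Q$ and
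\[
\kappa(A) \le e^{1/(2\Lambda)} (\Lambda - 1) \le \Lambda - \tfrac12.
\]
The last inequality holds because $(\Lambda - \frac12) e^{-1/(2\Lambda)} \ge (\Lambda - \frac12)(1 - \frac{1}{2\Lambda}) \ge \Lambda - 1$. By Lemmas~\ref{l.orth} and~\ref{l.T.orth}, we have $G \perp (AG - Q)$. Together with \eqref{e.coercive}, this gives
\[
\tfrac12 \|G\|_n^2 \le \la G, AG \ra_n = \la G, Q \ra_n \le |q| \, \|G\|_n.
\]
So $\|G\|_n \le 2|q|$. The last component of $G$ is $\ep^{2k} L^k g$, and the result follows.
\end{proof}

\begin{remark}
Up to powers of $\ep$, the components of $G$ are obtained by applying to $g$ all the words of length at most $k$ in $D$ and $L$. After averaging over $n$ as in \eqref{e.mecke} below, the bound $\|G\|_n \le 2|q|$ thus yields the whole hierarchy of \cite[Proposition~5.4]{GGMN}.
\end{remark}

\subsection{Smoothness in finite volume}

Mecke's identity \cite[Theorem~4.1]{LP} states that, for every measurable $F \ge 0$,
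\[
\E_\rho \Big[ \int_U F(\mu,z) \, \d \mu(z) \Big] = \rho \int_U \E_\rho [ F(\mu + \delta_z,z) ] \, \d z.
\]
Moreover, the law of $\mu|_V$ is the mixture of the laws of the $\xi_n$ with weights $\pi_n(\rho) := e^{-\rho|V|} (\rho|V|)^n/n!$. If $F$ depends on $\mu$ only through $\mu|_V$, we therefore have
\begin{equation}
\label{e.mecke}
\E_\rho \bigg[ \frac{1}{\rho|U|} \int_U F \, \d \mu \bigg] = \sum_{n \ge 0} \pi_n(\rho) \, \E \big[ F(\xi_n + \delta_Z,Z) \big].
\end{equation}
This extends to signed $F$ whenever either side is finite for $|F|$.

\begin{proof}[Proof of Proposition~\ref{p.finite}]
\textit{Step 1: Bound on the derivatives.} By \eqref{e.fm} and \eqref{e.mecke}, we have $f_m(\rho) = \sum_n \pi_n(\rho) \la g,q \ra_n$. For a bounded sequence $(e_n)$, differentiation of the power series gives
\[
\frac{\d}{\d \rho} \sum_{n \ge 0} \pi_n(\rho) \, e_n = \sum_{n \ge 0} \pi_n(\rho) \, |V| (e_{n+1} - e_n).
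\]
If $e_n = \la u,q \ra_n$ for a field $u$, then $|V|(e_{n+1} - e_n) = \la Lu,q \ra_n$, by \eqref{e.L} with $v = q$. This sequence is again bounded. Starting from $|\la g,q \ra_n| \le |q|^2$ and iterating, we see that $f_m$ is infinitely differentiable, with
\begin{equation}
\label{e.derivative}
f_m^{(k)}(\rho) = \sum_{n \ge 0} \pi_n(\rho) \, \la L^k g, q \ra_n.
\end{equation}
Proposition~\ref{p.key} now yields $|f_m^{(k)}| \le C_k |q|^2$.

\smallskip

\textit{Step 2: Identification.} The integrand in \eqref{e.def.ckm} vanishes unless $x_1,\dots,x_k$ all lie in $V$. Since $\int_{V^k} D_{x_1,\dots,x_k} \, \d x_1 \cdots \d x_k = L^k$, identity \eqref{e.mecke} gives
\begin{equation}
\label{e.ckm}
c_{k,m}(\rho) = \sum_{n \ge 0} \pi_n(\rho) \, \big\la g, \ \b L^k g - L^k(\b g) \big\ra_n.
\end{equation}
All the integrals involved converge absolutely, by the Cauchy--Schwarz inequality and the bound $\sup_n \|g\|_n \le |q|$. The matrix $\b$ is symmetric, $\b g = j + q$, and $L^k q = 0$ for $k \ge 1$. Hence
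\[
\big\la g, \ \b L^k g - L^k(\b g) \big\ra_n = \la L^k g, q \ra_n + \la L^k g, j \ra_n - \la g, L^k j \ra_n.
\]
The last two terms vanish by Lemmas~\ref{l.orth} and~\ref{l.T.orth}. Comparing \eqref{e.derivative} and \eqref{e.ckm}, we conclude that $c_{k,m} = f_m^{(k)}$.
\end{proof}

\subsection{Proof of the main theorem}
\label{ss.main}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We have $0 \le f_m \le |q|^2$. By Proposition~\ref{p.finite}, for each $k \ge 0$, the functions $f_m^{(k)}$ are bounded and Lipschitz on $(0,\infty)$, uniformly in $m$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence of $(f_m)$ has a further subsequence along which the derivatives of all orders $k \ge 0$ converge uniformly on bounded subsets of $(0,\infty)$. Its limit is infinitely differentiable, and the derivatives of the limit are the limits of the derivatives. By \eqref{e.def.ab}, this limit is $f$, whichever subsequence was chosen. Therefore $f$ is infinitely differentiable, and the full sequence $c_{k,m} = f_m^{(k)}$ converges to $f^{(k)}$ uniformly on bounded sets. The bound in Proposition~\ref{p.finite} passes to the limit and gives \eqref{e.main}.
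\end{proof}

\end{document}
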